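\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Dirac Equation In Arbitrary Curved Spacetimes\\ From A Single Hopping Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $SU(2)$ Fermi-Hubbard model with fixed Pauli hopping matrices and a single scalar hopping rate $J$ can simulate the Dirac equation in any 2+1 spacetime, and the Weyl equation in any 3+1 spacetime. It suffices to modulate $J$ in space and time on scales long compared with the lattice spacing. The modulation generates the shift vector, the anisotropy, the spin connection, and an arbitrary mass (in 2+1) or electromagnetic field (in 3+1). We determine exactly which spacetimes are within reach when $J$ is bounded. In 2+1 dimensions the only condition is that the simulated light cones fit inside those of the lattice. In 3+1 dimensions the condition is stronger: the tetrad must define a completely positive map of a qubit. As an example, we derive the rotating spacetime produced by one travelling wave, with an error bound.
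\end{abstract}

\section{Introduction}

Fermions hopping on an optical lattice can behave as relativistic particles, and the hopping amplitudes then play the role of the gravitational field. Boada, Celi, Latorre and Lewenstein \cite{Boada} found a very economical form of this idea. They kept the hopping matrices equal to $\sigma_x$ and $\sigma_y$ and let only their common strength $J$ vary, as a laser intensity would. The resulting model describes massless fermions in the static metrics
\begin{equation}
ds^2=-J(x,y)^2dt^2+dx^2+dy^2 . \label{optical}
\end{equation}
This family was later used to study the Unruh effect \cite{Laguna} and was carried over to other lattices \cite{Celi}.

More general geometries have been reached by adding controls. Min\'a\v{r} and Gr\'emaud \cite{Minar} use site-dependent non-unitary hopping matrices together with on-site matrices. Quantum walks reproduce the Dirac equation in general spacetimes, including 3+1 dimensional ones, by means of site-dependent unitary gates \cite{DiMolfetta,Arrighi,Honeycomb}. In these schemes the components of the tetrad and of the spin connection are programmed separately. This seems unavoidable, because a field of light cones has five components in 2+1 dimensions and nine in 3+1.

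In this paper we show that the one function $J(t,\br)$ is enough, and we find the exact set of spacetimes that it can simulate when $0\le J\le1$. After a constant rescaling of time, this set contains every compact region with a global chart and spacelike time slices. The region may rotate, depend on time, or contain horizons. We also find a restriction in 3+1 dimensions that is not implied by causality. To our knowledge, neither the universality of this model nor the restriction has been obtained before.

Several known ideas enter the proof. A travelling modulation of a medium drags waves along with it \cite{Lurie,Drag,Huidobro}, and travelling fields have been proposed for Floquet engineering of Dirac particles \cite{Oka}. Periodic potentials make Dirac cones anisotropic \cite{Park}. We use two-scale expansions \cite{BLP}, the enlargement of a control system by convex combinations and limits \cite{JK}, and the Lorentz normal form of qubit maps \cite{VDD,VV}. The new steps are the generation of arbitrary potentials from $J$ alone in arbitrarily short time, and the realization of the normal form by modulations.

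The paper is organized as follows. Sections \ref{lattice} and \ref{curved} introduce the lattice model and the target Hamiltonians. Section \ref{wave} treats a single travelling wave. Section \ref{main} states the general result and discusses its realization. In section \ref{drift} we prove that our conditions are necessary by following the drift of a wave packet, and in section \ref{end} we conclude. The proof that they are sufficient occupies the appendices.

\section{The Hopping Hamiltonian and its Continuum Limit}\label{lattice}

We work in $d=2$ or $3$ space dimensions. We write $x^0=t$, $\sigma^0=1$, $(\sigma^1,\sigma^2,\sigma^3)=(\sigma_x,\sigma_y,\sigma_z)$ and $p_i=-i\partial_i$. Repeated indices are summed, with $i=1,\dots,d$ and $\mu=0,\dots,d$. A coefficient is called \emph{smooth} if it is bounded together with all its derivatives.

On the lattice $\Delta\mathbb{Z}^d$, the model of \cite{Boada} is
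\begin{equation}
H_\Delta=\frac{i}{2\Delta}\sum_{\br,i}J(t,\br)\,\psi^\dagger_{\br+\Delta\mathbf e_i}\sigma^i\psi_{\br}+h.c. \label{hubbard}
\end{equation}
There are no on-site terms or interactions. We choose units in which the largest available hopping rate is $J=1$. On one-particle wave functions, Taylor's formula gives
\begin{equation}
H_\Delta\psi=H[J]\psi+O(\Delta),\qquad H[J]=\tfrac12\{J,\sigma^ip_i\}, \label{HJ}
\end{equation}
with a remainder controlled by the second derivatives of $\psi$ and $J\psi$. Take a smooth $J$ and initial data in $C_c^\infty$. By unitarity and Duhamel's formula, the lattice and continuum solutions then differ by $O(\Delta)$ on bounded time intervals, in the norm $(\Delta^d\sum_\br|\psi_\br|^2)^{1/2}$.

The doublers need no separate treatment. At another corner of the Brillouin zone, some of the $\sigma^i$ change sign. The continuum Hamiltonian there is unitarily equivalent to $H[J]$, or in $d=3$ possibly to $-H[J]$. The antiunitary $\mathcal T=i\sigma_y\times(\text{complex conjugation})$ commutes with $H[J]$, so it maps the propagator of $H[J]$ to that of $-H[J]$. All species therefore see the same metric, with both chiralities present in $d=3$.

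\section{Dirac's Hamiltonian in a General Spacetime}\label{curved}

Consider on $[0,T]\times\R^d$ the metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i-\beta^idt)(dx^j-\beta^jdt),
\end{equation}
and an orthonormal frame $e^i_a$ for $h_{ij}$. For a two-component spinor, the derivative part of the symmetrized Dirac Lagrangian is $\frac i2\sqrt{\det h}\,\psi^\dagger A^\mu\partial_\mu\psi+c.c.$, with $A^0=1$ and $A^i$ as below. The real factor $(\det h)^{1/4}$ can be absorbed into $\psi$ without producing new terms. The field equation becomes $i\partial_t\psi=H\psi$ on $L^2(\R^d)$, where
\begin{equation}
H=\tfrac12\{A^i,p_i\}+B,\qquad A^i=\beta^i+Ne^i_a\sigma^a . \label{H}
\end{equation}
We call the $A^i$ the \emph{velocity matrices} and $B$ the \emph{potential}.

For $d=2$, the potential is a real function times $\sigma_z$. It contains the mass and the totally antisymmetric part of the spin connection (see appendix B of \cite{Boada}). For $d=3$, equation (\ref{H}) is the Weyl Hamiltonian. Its potential is a general Hermitian matrix, containing the spin connection and the electromagnetic potential. In both cases
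\[
\|n_iA^i\|=|n_i\beta^i|+N\sqrt{h^{ij}n_in_j},
\]
and the maximum over unit vectors $n$ is the largest coordinate speed of a light ray.

From now on a \emph{Hamiltonian} is any operator (\ref{H}) with smooth coefficients, with $A^i$ in the real span of $\sigma^0,\dots,\sigma^d$ and $B$ of the type just described. We use the following standard facts \cite{Rauch,Chernoff}. Its propagator $U_H(t,s)$ is unitary and preserves $C_c^\infty$. Supports spread no faster than $\sup\|n_iA^i\|$. If $H$ is time independent, it is essentially self-adjoint on $C_c^\infty$.

It is convenient to write the field equation as $L[A,B]\psi=0$, where $L[X,Y]=\frac i2\{X^\mu,\partial_\mu\}-Y$. For Hermitian coefficients $S^\mu,V$ and any matrix field $W$, the product rule gives
\begin{equation}
\begin{gathered}
W^\dagger L[S,V]\,W=L[X,Y],\qquad X^\mu=W^\dagger S^\mu W,\\
Y=W^\dagger VW-\tfrac i2\left(W^\dagger S^\mu\partial_\mu W-\partial_\mu W^\dagger S^\mu W\right).
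\end{gathered}\label{conj}
\end{equation}

\section{An example: frame dragging from a travelling wave}\label{wave}

Let $\rho(\theta,t,\br)>0$ be smooth and $2\pi$-periodic in $\theta$, and let $\av{\cdot}$ denote the mean over $\theta$. We take
\begin{equation}
J=\tanh\rho(\theta,t,\br),\qquad \theta=(x-t)/\varepsilon . \label{Jwave}
\end{equation}
This pattern has wavelength $2\pi\varepsilon$ and moves faster than the atoms. Components with $\sigma_x=+1$ move along with it and accumulate near its crests. To account for this, put $\Pi_\pm=(1\pm\sigma_x)/2$ and
\begin{equation}
W=w_+\Pi_++w_-\Pi_-,\qquad w_\pm^2=\frac{e^{\pm\rho}\cosh\rho}{M_\pm},\qquad M_\pm=\av{e^{\pm\rho}\cosh\rho}. \label{Wwave}
\end{equation}
We apply (\ref{conj}) with $S^0=1$, $S^i=J\sigma^i$ and $V=0$. Then $\av{X^0}=1$. Since $1\mp J=e^{\mp\rho}/\cosh\rho$, the current through the wave fronts,
\[
X^1-X^0=-\Pi_+/M_+-\Pi_-/M_-,
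\]
is invertible and independent of $\theta$.

The $t$ and $x$ derivatives drop out of $Y$, because the matrices involved commute. So $Y$ has no term of order $1/\varepsilon$. The matrices $\sigma_y$ and $\sigma_z$ exchange $\Pi_+$ and $\Pi_-$, which gives
\[
Y=\tfrac12J\left[(w_+\partial_yw_--w_-\partial_yw_+)\sigma_z-(w_+\partial_zw_--w_-\partial_zw_+)\sigma_y\right].
\]
Terms with $\partial_z$ are absent for $d=2$.

Write $m_c=\av{\cosh\rho}$ and $m_s=\av{\sinh\rho}$. We have
\[
Jw_+w_-=\frac{\sinh\rho}{\sqrt{M_+M_-}},\qquad \ln\frac{w_-}{w_+}=-\rho+\frac12\ln\frac{M_+}{M_-}.
\]
The means $A^i=\av{X^i}$ and $B=\av Y$ are therefore
\begin{equation}
A^1=v_+\Pi_+-v_-\Pi_-,\qquad A^j=v_\perp\sigma^j\ \ (j\ge2),\qquad B=\alpha_y\sigma_z-\alpha_z\sigma_y . \label{eff}
\end{equation}
Here $v_\pm=\pm(1-1/M_\pm)$ and $v_\perp=m_s/\sqrt{M_+M_-}$, while $\alpha_y,\alpha_z$ are components of the one-form
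\begin{equation}
\alpha=\frac{1}{2\sqrt{M_+M_-}}\left(\frac{m_s}{2}\,d\ln\frac{M_+}{M_-}-dm_c\right). \label{alpha}
\end{equation}

\begin{proposition}\label{prop}
Let $u$ evolve with the Hamiltonian (\ref{eff}) from $u(0)\in C_c^\infty$. Let $\psi$ evolve with the lattice model (\ref{hubbard}), (\ref{Jwave}) from $\psi(0)=Wu(0)$. For $0\le t\le T$ and $\Delta\le\varepsilon\le1$,
\[
\|\psi(t)-Wu(t)\|\le C(\varepsilon+\Delta/\varepsilon^2)
\]
in the lattice norm, with $C$ independent of $\varepsilon$ and $\Delta$.
\end{proposition}

\begin{proof}
Lemma \ref{twoscale} in appendix \ref{appA} constructs a function $\tilde\psi=Wu+O(\varepsilon)$, supported in a fixed ball, that solves the continuum equation up to a pointwise error $O(\varepsilon)$. The second derivatives of $\tilde\psi$ and $J\tilde\psi$ are $O(\varepsilon^{-2})$. By (\ref{HJ}), $\tilde\psi$ solves the lattice equation up to $O(\varepsilon+\Delta/\varepsilon^2)$. Duhamel's formula completes the proof.
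\end{proof}

The factor $W$ equals $1$ at times when $\rho$ is independent of $\theta$, that is, when the wave is off. For $d=2$ the simulated metric is
\begin{equation}
ds^2=-dt^2+\frac{(dx-\beta\,dt)^2}{v_\parallel^2}+\frac{dy^2}{v_\perp^2},\qquad \beta=\frac{v_+-v_-}2,\quad v_\parallel=\frac{v_++v_-}2 .
\end{equation}
The difference between $B$ and the spin-connection term of this metric acts as a position-dependent mass. For $\rho=\rho_0+s\cos\theta$ one finds $v_\pm=\tanh(\rho_0\pm\frac12\ln I_0(2s))$, with $I_0$ the modified Bessel function.

Suppose that $\rho_0$ and $s$ depend only on $y$. The covector dual to the Killing vector $\partial_t$ is then proportional to $dt+\frac12(v_-^{-1}-v_+^{-1})dx$. Wherever $v_-^{-1}-v_+^{-1}$ varies with $y$, this vector has non-zero twist and the spacetime rotates. Such a twist is the obstruction to the form (\ref{hubbard}) that was identified in \cite{Boada} for time-independent hopping.

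\section{Which spacetimes an optical lattice can simulate}\label{main}

We call $J$ \emph{admissible} if $0\le J\le1$ and $J$ is smooth on each of finitely many consecutive time intervals. Let $\cR(\tau)$ be the set of unitaries that are strong limits of propagators of admissible $H[J]$ over a time $\tau$. Then $\cR(\tau)\cR(\tau')\subset\cR(\tau+\tau')$. We call $H(t)$ \emph{simulable} if
\[
U_H(t,s)\in\cR(t-s)\qquad\text{for all }0\le s\le t\le T .
\]

In practical terms, fix finitely many wave packets in $C_c^\infty$, finitely many observation times and a tolerance $\eta$. If $H$ is simulable, there is one admissible $J$ such that, for all small enough $\Delta$, the model (\ref{hubbard}) reproduces the evolution of these packets at these times within $\eta$. No encoding or decoding of the state is needed. The same holds for the adjoint propagators, since strong convergence of unitaries to a unitary passes to adjoints.

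The statement extends to many atoms. The model is quadratic, and a Fermi field smeared with $f$ has operator norm $\|f\|$. Smeared Heisenberg fields are therefore approximated in operator norm, and their correlation functions are approximated uniformly in the initial state.

\begin{theorem}\label{thm}
Let $H(t)$ be a Hamiltonian (\ref{H}) with $\inf\det(Ne^i_a)>0$ and with an arbitrary potential.
\begin{enumerate}
\item[(i)] For $d=2$, $H$ is simulable if and only if, at every point,
\begin{equation}
\|n_iA^i\|\le1\quad\text{for all unit vectors }n. \label{cone}
\end{equation}
\item[(ii)] For $d=3$, $H$ is simulable if and only if, at every point,
\begin{equation}
\sigma^1\otimes A^1+\sigma^2\otimes A^2+\sigma^3\otimes A^3\le1 . \label{cp}
\end{equation}
\end{enumerate}
\end{theorem}

Condition (\ref{cone}) says that no light ray is faster than the atoms at maximal hopping. Condition (\ref{cp}) implies (\ref{cone}), as one sees by taking expectation values in the first factor. In turn, (\ref{cp}) holds whenever all light speeds are at most $1/3$.

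Slowing the simulated clock by a constant factor multiplies $H$ by that factor. Also, a metric can be made flat outside a compact region without changing it there. Hence \emph{every compact region of any metric of the form in section \ref{curved} can be simulated with a constant slowdown}. This slowdown does not depend on the accuracy or on the lattice spacing.

Time dependence of $J$ is essential, even for stationary targets. For static $J$ the propagators obey $\mathcal TU\mathcal T^{-1}=U^\dagger$. This relation survives strong limits. It forces a time-independent limiting Hamiltonian to commute with $\mathcal T$, so that $\beta=0$.

\subsection{Example: gravitational waves and black holes}

Define a linear map by $\Phi(\sigma^\mu)=A^\mu$. Condition (\ref{cone}) says that $\Phi$ is positive. For $d=3$, the Choi matrix of $\Phi$ is $\frac12(\sigma^\mu)^T\otimes A^\mu$, and $\sigma_y(\sigma^i)^T\sigma_y=-\sigma^i$. By Choi's theorem, a map is completely positive exactly when this matrix is positive semidefinite \cite{Choi}. So (\ref{cp}) says that $\Phi$ is completely positive.

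For $\beta=0$, rotations of the two factors bring $A^i$ to the form $v_i\sigma^i$ (no sum), where $v_1\ge v_2\ge v_3$ are the principal light speeds. The eigenvalues of $1-\sigma^i\otimes A^i$ are then
\begin{equation}
1+v_1+v_2+v_3,\quad 1+v_1-v_2-v_3,\quad 1-v_1+v_2-v_3,\quad 1-v_1-v_2+v_3 . \label{eig}
\end{equation}
Thus (\ref{cp}) becomes the Fujiwara--Algoet inequality \cite{FA},
\[
v_1+v_2-v_3\le1 .
\]
Consider a gravitational wave of amplitude $h$, with light speeds $v(1+h)$, $v$ and $v(1-h)$. Causality asks only for $v(1+|h|)\le1$. The wave can be simulated exactly when $v(1+2|h|)\le1$.

For an isotropic flow, $A^i=\beta^i+v\sigma^i$, the eigenvalues are $1-v\pm|\beta|$ and $1+v\pm\sqrt{|\beta|^2+4v^2}$. The criterion reduces to $v+|\beta|\le1$, which allows $|\beta|>v$. The Schwarzschild metric in Painlev\'e--Gullstrand coordinates has $|\beta|=v\sqrt{r_s/r}$. With $v=1/3$, it can be simulated through the horizon on any region $r\ge r_0>r_s/4$.

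\subsection{Experimental realization}

Only the overall strength of the laser-assisted hopping of \cite{Boada} has to be modulated. The spin structure and the phases of the couplings stay fixed, and $J$ varies slowly from site to site. A profile of the type (\ref{Jwave}) corresponds to a moving intensity pattern, such as the beat of two detuned beams. Local control of tunnelling amplitudes by driving has also been proposed \cite{Nixon}.

The single wave is the case closest to experiment, and proposition \ref{prop} gives it an error $O(\Delta^{1/3})$ for $\varepsilon=\Delta^{1/3}$. The general construction nests several modulations on separated scales. We do not estimate the lattice size that it requires.

\section{Wave-packet drift as a simple observable}\label{drift}

For any Hamiltonian (\ref{H}) one has $i[H,x^i]=A^i$. The velocity matrices can thus be read from the initial drift of localized, spin-polarized packets. The same observable proves that the conditions of theorem \ref{thm} are necessary.

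Let $\tau^i$ be Hermitian matrices acting on an auxiliary spin that does not evolve, and suppose that $\tau^i\otimes\sigma^i\le1$. Set $Z=\tau^i\otimes x^i$. Take a normalized state $\psi\in C_c^\infty$ of the atom and the auxiliary spin. For any admissible $J$,
\[
\frac{d}{dt}(\psi,Z\psi)=(\psi,J\,\tau^i\otimes\sigma^i\psi)\le1 .
\]
The expectation of $Z$ therefore grows by at most $t-s$ between times $s$ and $t$. All these solutions stay in one fixed ball, on which $Z$ is bounded. The inequality hence survives strong limits and holds for every simulable $H$.

Letting $t\to s$ gives $(\psi,\tau^i\otimes A^i\psi)\le1$ for all such $\psi$. Thus $\tau^i\otimes A^i\le1$ at every point. The scalars $\tau^i=\pm n_i$ give (\ref{cone}). For $d=3$ we may also take $\tau^i=\sigma^i$, because $\sigma^i\otimes\sigma^i$ has eigenvalues $1$ and $-3$. This gives (\ref{cp}).

\section{Conclusions and Outlook}\label{end}

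We have shown that the lattice model introduced for the metrics (\ref{optical}) is a universal simulator of two-component fermions in curved spacetime. A bound on its hopping rate restricts the target through the light cone in 2+1 dimensions, and through complete positivity in 3+1 dimensions. Both conditions are necessary and sufficient.

The result concerns free fermions observed at prescribed times, with the limit $\Delta\to0$ taken at fixed $J$. It does not control unsmeared quantities such as the energy, and the drive may excite short-wavelength modes. The effect of interactions and the best convergence rate remain open. Another question is whether modulations at the lattice scale, which couple Weyl points of opposite chirality, can close the gap between (\ref{cp}) and (\ref{cone}).

\appendix

\section{Averaging over a fast phase}\label{appA}

\begin{lemma}\label{twoscale}
Fix a covector $\xi$. Let $S^\mu,V,W$ depend on $\varepsilon$, with $S^0=1$ and $W$ invertible. Suppose that $W$ and the fields $X^\mu,Y$ of (\ref{conj}) are smooth functions of $(\theta,t,\br)$, independent of $\varepsilon$ and $2\pi$-periodic in $\theta$, evaluated at $\theta=\xi_\mu x^\mu/\varepsilon$. Assume that
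\begin{enumerate}
\item[(a)] $\av{X^0}=1$;
\item[(b)] $Q=\xi_\mu X^\mu$ is independent of $\theta$;
\item[(c)] $Q$ is invertible on a closed set of points $(t,\br)$ outside which $X^\mu$ and $Y$ are independent of $\theta$.
\end{enumerate}
Let $L[\av X,\av Y]u=0$ with $u(0)\in C_c^\infty$. Then the solution of $L[S,V]\psi=0$, $\psi(0)=Wu(0)$, satisfies $\|\psi(t)-Wu(t)\|\le C\varepsilon$ on bounded time intervals.
\end{lemma}

\begin{proof}
Let $L_\theta$ be the operator $L[X,Y]$ with $\theta$ frozen. By (b), $L[X,Y]$ acts on functions of $(\theta,t,\br)$ as $i\varepsilon^{-1}Q\partial_\theta+L_\theta$.

The function $F=L_\theta u$ has zero mean in $\theta$ and vanishes outside the set in (c). Hence $u_1=iQ^{-1}\int_0^\theta F\,d\theta'$, extended by zero, is periodic, infinitely differentiable and compactly supported in $\br$. Since $iQ\partial_\theta u_1=-F$,
\[
L[X,Y](u+\varepsilon u_1)=\varepsilon L_\theta u_1 .
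\]
By (\ref{conj}), $\tilde\psi=W(u+\varepsilon u_1)$ satisfies $L[S,V]\tilde\psi=\varepsilon(W^\dagger)^{-1}L_\theta u_1$. This is $O(\varepsilon)$ pointwise and is supported in a fixed ball. Unitarity and Duhamel's formula give the claim.
\end{proof}

\section{Combining simulable Hamiltonians}\label{appB}

Let $\cS$ be the set of time-independent simulable Hamiltonians. No condition on $\det(Ne^i_a)$ is imposed here. The set contains $H[J]$ for every static admissible $J$, in particular $0$ and $H_0=\sigma^ip_i$. Call a static potential $B$ \emph{free} if $H+KB\in\cS$ for all $H\in\cS$ and all $K\in\R$. Limits of Hamiltonians will mean $H_n\psi\to H\psi$ for all $\psi\in C_c^\infty$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] $\cS$ is closed and convex.
\item[(b)] A Hamiltonian $H(t)$ that lies in $\cS$ at each instant is simulable.
\item[(c)] If $H_*+KB\in\cS$ for one $H_*$ and all $K\in\R$, then $B$ is free. Free potentials form a closed real vector space.
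\item[(d)] If $B$ is free, conjugation by $e^{iB}$ preserves $\cS$ and the space of free potentials.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Convergence on a common core implies strong convergence of the unitary groups (\cite{RS}, theorems VIII.25 and VIII.21). This gives closedness. For $H_1,H_2\in\cS$ and $0<q<1$, the product $(e^{-iq\tau H_1/n}e^{-i(1-q)\tau H_2/n})^n$ lies in $\cR(\tau)$. By Trotter's formula (\cite{RS}, theorem VIII.31), it tends to $e^{-i\tau(qH_1+(1-q)H_2)}$.

(b) Freeze $H(t)$ on short time intervals. The resulting propagators lie in $\cR(t-s)$. They converge strongly to $U_H(t,s)$, by Duhamel's formula applied to exact solutions in $C_c^\infty$.

(c) For $H\in\cS$, the Hamiltonian $(1-\frac1n)H+\frac1n(H_*+nKB)$ lies in $\cS$ and tends to $H+KB$. The second statement follows from the definition and (a).

(d) Since $\pm nB\in\cS$, we have $e^{\pm iB}\in\cR(1/n)$. For $H\in\cS$ it follows that $e^{iB}e^{-i(\tau-2/n)H}e^{-iB}\in\cR(\tau)$. Letting $n\to\infty$ gives $e^{iBH}$-conjugates in $\cS$, namely $e^{iB}He^{-iB}\in\cS$. If $B'$ is free, apply this to $H=KB'$ and use (c).
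\end{proof}

The next lemma removes the factor $W$ by switching the modulation on and off.

\begin{lemma}\label{switch}
Suppose that the data of lemma \ref{twoscale} depend smoothly on a parameter $\kappa\in[0,1]$, with $W=1$ at $\kappa=0$. Suppose that its hypotheses hold when $\kappa$ is any smooth function $\kappa(t)$, and that
\[
H_\kappa=\tfrac12\{\av{X^i},p_i\}+\av Y
\]
depends on time only through the value of $\kappa(t)$. If the oscillating Hamiltonians $\frac12\{S^i,p_i\}+V$ lie in $\cS$ at each instant, then $H_{\kappa=1}\in\cS$.
\end{lemma}

\begin{proof}
Choose $\kappa(t)$ equal to $0$ at $t=0,\tau$ and to $1$ on $[\delta,\tau-\delta]$. By lemma \ref{rules}(b), the oscillating propagators over $[0,\tau]$ lie in $\cR(\tau)$. Since $W=1$ at both ends, lemma \ref{twoscale} shows that they converge strongly to the propagator of $H_{\kappa(t)}$ as $\varepsilon\to0$.

The coefficients of $H_\kappa$ are bounded uniformly in $\kappa$, along with their spatial derivatives. By Duhamel's formula, this last propagator tends strongly to $e^{-i\tau H_{\kappa=1}}$ as $\delta\to0$.
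\end{proof}

For a profile $\rho(\theta,\br)$, lemma \ref{switch} applies to the wave of section \ref{wave} with $\rho_\kappa=\av\rho+\kappa(\rho-\av\rho)$. No term in $\dot\kappa$ arises, because time derivatives drop out of $Y$. All the time-independent Hamiltonians (\ref{eff}) therefore belong to $\cS$.

\section{Potentials from the hopping rate alone}\label{appC}

\begin{lemma}\label{free}
Every smooth static potential is free.
\end{lemma}

\begin{proof}
We first show that the form (\ref{alpha}) has non-zero circulation on some loop of profiles. Under a variation $\delta\rho(\theta)$,
\[
\delta m_c=\av{\sinh\rho\,\delta\rho},\qquad \delta m_s=\av{\cosh\rho\,\delta\rho},\qquad \delta M_\pm=\pm\av{e^{\pm2\rho}\delta\rho}.
\]
If $\rho$ is not constant, it takes an interval of values. The four functions of $\theta$ that multiply $\delta\rho$ are then linearly independent. By the inverse function theorem, there is a four-parameter family of smooth positive profiles on which $m_c,m_s,M_+,M_-$ are coordinates.

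In this family choose a loop $\rho(\theta,\varphi)$, $2\pi$-periodic in $\varphi$, along which $m_c$ and $M_-$ are constant and $(m_s,M_+)$ traces a small circle. Green's theorem gives
\[
\bar\alpha:=\frac1{2\pi}\oint\alpha=\frac1{2\pi}\oint\frac{m_s\,dM_+}{4M_+^{3/2}M_-^{1/2}}\neq0 .
\]

Now let $f(\br)$ be a real function with smooth gradient, and put $\varphi=Kf(\br)+\varphi_0$. For each $\varphi_0$, the Hamiltonian (\ref{eff}) lies in $\cS$. By lemma \ref{rules}(a), so does its average over $\varphi_0$. This average is
\[
H_*+K\bar\alpha\,(\sigma_z\partial_yf-\sigma_y\partial_zf),
\]
where $H_*$ has constant coefficients that do not depend on $K$. By lemma \ref{rules}(c), $\sigma_z\partial_yf-\sigma_y\partial_zf$ is free.

For $d=2$ the second term is absent. Taking $f=\int_{-\infty}^yg\,dy'$ shows that $g\sigma_z$ is free for every real $g\in C_c^\infty$.

For $d=3$, the choices $f=y$ and $f=z$ show that the constants $\sigma_z$ and $\sigma_y$ are free. By lemma \ref{rules}(d), we may conjugate with any constant element of $SU(2)$. Averaging $\sigma_z\partial_yf-\sigma_y\partial_zf$ with its conjugate by $\sigma_z$ leaves $\sigma_z\partial_yf$. Hence $g\sigma^a$ is free for every $a=1,2,3$ and $g\in C_c^\infty$.

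In both dimensions, closedness extends these statements to all smooth $g$.

It remains to obtain scalar potentials for $d=3$. We have $\sigma_xp_x=\frac12(H_0+\sigma_xH_0\sigma_x)\in\cS$. For smooth $f$, lemma \ref{rules}(d) gives
\[
e^{-iKf\sigma_x}\,\sigma_xp_x\,e^{iKf\sigma_x}=\sigma_xp_x+K\partial_xf\in\cS .
\]
So $\partial_xf$ is free. This covers all scalar potentials in $C_c^\infty$, and by closedness all smooth ones.
\end{proof}

\section{The general case}\label{appD}

We now prove that the conditions of theorem \ref{thm} are sufficient. By lemmas \ref{rules}(b) and \ref{free}, we may assume that $H$ is time independent and that $B=0$.

Let $\cA$ be the following open set of constant velocity matrices. For $d=2$, it is defined by strict inequality in (\ref{cone}) and $\det(Ne^i_a)>0$. For $d=3$, it is defined by strict inequality in (\ref{cp}). Replacing $A^i$ by $(1-\eta)A^i$ and using closedness, we may assume that $A(\br)$ takes values in a compact subset of $\cA$.

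\subsection{Normal form}

We rederive the Lorentz normal form \cite{VDD,VV} in the version that we need. Fix $E\in\cA$. Let $\mathfrak h$ be the real span of $\sigma^0,\dots,\sigma^d$, and define $\Phi:\mathfrak h\to\mathfrak h$ by $\Phi(\sigma^\mu)=E^\mu$, with $E^0=1$.

Since (\ref{cone}) holds strictly, $\Phi$ maps non-zero positive semidefinite matrices to positive definite ones. Thus $\det\Phi(P)\ge c\,(\mathrm{tr}P)^2$ for $P\ge0$, with $c>0$. It follows that $\det\Phi(P)$ attains a minimum on $\{P>0,\ \det P=1\}$. At a minimizer $P$, put
\[
G=\Phi(P),\qquad D(Z)=G^{-1/2}\,\Phi(P^{1/2}ZP^{1/2})\,G^{-1/2}.
\]
Then $D(1)=1$. For traceless $Z$, stationarity along the curve $P^{1/2}e^{sZ}P^{1/2}$ gives $\mathrm{tr}\,D(Z)=0$. So $D$ acts on traceless matrices as a real $d\times d$ matrix. Solving for $\Phi$ and using $\Phi(1)=1$, we obtain $E=E[P,D]$, where
\begin{equation}
E[P,D]^\mu=G^{1/2}D(P^{-1/2}\sigma^\mu P^{-1/2})\,G^{1/2},\qquad G=D(P^{-1})^{-1}. \label{normal}
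\end{equation}
Note that $E[P,\mathrm{id}]^\mu=\sigma^\mu$. For a periodic unitary matrix $U(\theta)$, write $D_U(Z)=\av{U^\dagger ZU}$.

For $d=3$, the map $D$ is completely positive, because $\Phi$ is. Up to rotations before and after, $D$ is diagonal with real entries $v_1,v_2,v_3$. The numbers (\ref{eig}) are then non-negative. Divided by four, they are the probabilities $q_\mu$ with which this diagonal map equals $\sum_\mu q_\mu\sigma^\mu Z\sigma^\mu$. Hence $D=D_U$ with $U=e^{ih(\theta)}$ and $h$ a Hermitian step function. Smoothing $h$ changes $E$ arbitrarily little.

For $d=2$, the map $D$ has positive determinant, because $\Phi$ and the two congruences do. Its singular values obey $1>v_1\ge v_2>0$, because $D(1+n_i\sigma^i)>0$ for every unit $n$. So $D=v_1R\,D_1$ on traceless matrices. Here $R$ is a rotation and, for some orthonormal $n,n'$, the map $D_1$ fixes $1$ and $n'\cdot\sigma$ and multiplies $n\cdot\sigma$ by $v_2/v_1$.

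Moreover $v_1R=D_U$ with $U=e^{ih(\theta)}$ and $h=(h_0+h_1\cos\theta)\sigma_z$ for suitable $h_0,h_1$. Indeed, this $D_U$ is a rotation through the angle $2h_0$ times the factor $\av{\cos(2h_1\cos\theta)}$, which takes every value in $(0,1]$.

\subsection{Realizing the normal form}

Let $\frac12\{S^i(\br),p_i\}\in\cS$. Given an oscillating field $W$, we choose $V$ so that $Y=0$ in (\ref{conj}):
\[
V=\tfrac i2(W^\dagger)^{-1}\left(W^\dagger S^\mu\partial_\mu W-\partial_\mu W^\dagger S^\mu W\right)W^{-1}.
\]
This matrix is Hermitian, and for the fields $W$ below it is smooth at each fixed $\varepsilon$. For $d=2$, those fields lie in the real algebra spanned by $1,\sigma_x,\sigma_y,i\sigma_z$. The anti-Hermitian elements of this algebra are multiples of $i\sigma_z$, so $V$ is a real function times $\sigma_z$.

By lemma \ref{free}, $\frac12\{S^i,p_i\}+V$ lies in $\cS$ at each instant. Whenever $W$ meets the remaining hypotheses of lemma \ref{switch}, the Hamiltonian with velocity matrices $\av{W^\dagger S^iW}$ and zero potential also lies in $\cS$. We use two choices of $W$. In both, $\lambda(\br)\in[0,1]$ is a smooth amplitude.

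\emph{Timelike phase.} Define $\xi$ by $\xi_\mu\sigma^\mu=P$. Since $P>0$ and $S$ obeys (\ref{cone}) by section \ref{drift}, the matrix $P_S=\xi_\mu S^\mu$ is uniformly positive definite. Put
\[
W=P_S^{-1/2}\,U\,Q^{1/2},\qquad U=e^{i\kappa\lambda h(\theta)},\qquad Q=\av{U^\dagger P_S^{-1}U}^{-1}.
\]
Then $\av{W^\dagger W}=1$ and $\xi_\mu X^\mu=Q>0$. Also $W=1$ wherever $\kappa\lambda=0$. Lemma \ref{switch} therefore applies. At a point where $S=E[P,D']$ with $D'(1)=1$, we have $P_S=D'(P^{-1})^{-1}$. The new velocity matrices at that point are $E[P,D_U\circ D']$.

\emph{Spacelike phase, for $d=2$.} Assume that $S^\mu=\sigma^\mu$ on the support of $\lambda$. Define $\xi$ by $\xi_\mu\sigma^\mu=P^{1/2}(n\cdot\sigma)P^{1/2}$. Put
\[
W=P^{-1/2}\,\Lambda\,\Gamma^{1/2},\qquad \Lambda=e^{\kappa\lambda b\cos\theta\;n'\cdot\sigma},\qquad \Gamma=\av{\Lambda P^{-1}\Lambda}^{-1}.
\]
Again $\av{W^\dagger W}=1$, and $W=1$ wherever $\kappa\lambda=0$. Anticommutation gives $\Lambda(n\cdot\sigma)\Lambda=n\cdot\sigma$. On the support of $\lambda$ we thus have $\xi_\mu X^\mu=\Gamma^{1/2}(n\cdot\sigma)\Gamma^{1/2}$, which is invertible and independent of $\theta$. Lemma \ref{switch} applies once more.

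The map $Z\mapsto\av{\Lambda Z\Lambda}$ fixes $n\cdot\sigma$ and multiplies $1$ and $n'\cdot\sigma$ by $I_0(2\kappa\lambda b)$. Choose $b$ with $I_0(2b)=v_1/v_2$. The overall factor cancels against $\Gamma$, so the new velocity matrices are $E[P,D_1]$ wherever $\lambda=1$.

For $d=3$ we use the timelike phase. For $d=2$ we use the spacelike phase and then the timelike one, with the same $\lambda$. The result at each point of the support depends only on the value of $\lambda$ there. We have proved the following.

\begin{lemma}\label{insert}
For every $E$ in a dense subset of $\cA$, there is a smooth path $\gamma$ of velocity matrices from $\gamma(0)=\sigma$ to $\gamma(1)=E$ with this property. If $\frac12\{S^i,p_i\}\in\cS$ and $S=\sigma$ on the support of a smooth $\lambda:\R^d\to[0,1]$, then the Hamiltonian with velocity matrices $S+\gamma(\lambda)-\sigma$ and zero potential lies in $\cS$.
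\end{lemma}

\subsection{Position dependence}

The closure of the range of $A(\br)$ is a compact subset of $\cA$. Cover it by the interiors of finitely many small simplices whose vertices lie in the dense set of lemma \ref{insert}. Call the vertices $E_1,\dots,E_m$ and their paths $\gamma_1,\dots,\gamma_m$.

Every point of this compact set is interior to the convex hull of the $E_j$. It is therefore a convex combination of all of them with strictly positive weights, and these weights extend affinely to a neighbourhood. A partition of unity in the space of velocity matrices then gives smooth functions $\chi_j(\br)\ge\chi_0>0$ with
\[
\sum_j\chi_j=1,\qquad \sum_j\chi_jE_j=A .
\]

Put $b_0=0$ and $b_j=\chi_1+\dots+\chi_j$. Let $\phi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\eta<\chi_0/4$ and $s\in[0,1]$, define
\[
\lambda_j(s,\br)=\phi\!\left(\frac{s-b_{j-1}(\br)}{\eta}\right)\phi\!\left(\frac{b_j(\br)-s}{\eta}\right).
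\]
For fixed $s$, the supports of these functions are disjoint. Start from $H_0$ and apply lemma \ref{insert} $m$ times. This shows that the velocity matrices
\[
A_s=\sigma+\sum_j\big(\gamma_j(\lambda_j(s,\cdot))-\sigma\big)
\]
define a member of $\cS$. By lemma \ref{rules}(a), so does their average over $s$, which is
\[
\int_0^1A_s\,ds=\sigma+\sum_j\Big[(\chi_j-4\eta)(E_j-\sigma)+2\eta\int_1^2\big(\gamma_j(\phi(q))-\sigma\big)\,dq\Big].
\]
The right-hand side equals $A+\eta C$, where $C$ is independent of $\br$ and $\eta$. Letting $\eta\to0$ gives $\frac12\{A^i,p_i\}\in\cS$. Together with section \ref{drift}, this proves theorem \ref{thm}. \qed

\end{document}
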